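\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{Short Proof of Strong Stable/Unstable Manifolds from Cone Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Capi\'nski and Wasieczko on strong stable and unstable manifolds of fixed points. Their two cone conditions combine into one inequality, which bounds the distance between two finite trajectories by boundary data. Both manifolds follow from this inequality, the inverse function theorem and compactness. The rates and Lipschitz constants are the original ones, the domains are larger, and the same argument applies to maps and to ODEs.
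\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the main theorems of Capi\'nski and Wasieczko \cite[Theorems 7 and 8]{CW}. They state that if a map satisfies two quadratic cone conditions in a box $N$ around a fixed point, then its strong unstable or strong stable manifold is a Lipschitz graph over an explicit ball. The map need not be invertible, the fixed point need not be hyperbolic, and no covering condition is imposed on the boundary of $N$.

The only proof of these theorems known to us is the original one, which is of graph transform type. It builds on the work of Zgliczy\'nski \cite{Z} on hyperbolic fixed points, and later quantitative results \cite{CZ,HLM} also use graph transforms. Its main difficulty is to show that the image of a horizontal disc, once trimmed, is again a horizontal disc in $N$ of the right size. The preparation takes eight lemmas, which involve a nonlinear change of coordinates, a homotopy and invariance of domain. The two manifolds are then obtained by two different inductions.

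We follow single trajectories instead of discs. We prescribe the $y$ coordinate at the beginning of a finite trajectory and the $x$ coordinate at its end. A linear combination of the two cone conditions bounds the difference of two trajectories by the difference of these data (Lemma \ref{lem:estimate}). This one inequality does three things. It keeps the trajectory away from the boundary of $N$, it makes the inverse function theorem applicable, and it gives the decay rate. The first two facts allow us to reach the prescribed data by continuation from the fixed point (Lemma \ref{lem:shooting}). It then remains to let the length of the trajectory tend to infinity.

Several of the ingredients come from earlier work. Boundary value problems of this kind are due to Shilnikov \cite{Sh}. McGehee and Sander \cite{MS} obtain both manifolds of a hyperbolic fixed point from a limit of the graphs of the iterates, and Chaperon \cite{Ch} also treats the two directions symmetrically for noninvertible maps. Closest to our argument is a construction from the theory of inertial manifolds, as presented by Zelik \cite[Section 2]{Ze} and by Kostianko and Zelik \cite[Theorem 3.1]{KZ}. There a boundary value problem is solved using cones, a Gronwall estimate and invariance of domain, and one then passes to the limit. We borrow this outline. Those results concern equations defined on the whole space, so the problem of staying in a box does not arise in them. Recovering a norm from two quadratic forms is also a known device: see \cite[Corollary 4.5]{KZ} and \cite[Lemmas 17 and 18]{CW}, which concern trajectories lying in a cone. The comparison of rates by which we prove uniqueness is taken from \cite{CW}. Our contribution is the observation that a two-sided estimate, valid for all pairs of trajectories, settles existence inside $N$ as well. This removes the discs, the change of coordinates, the homotopy and invariance of domain. We use no result from the papers mentioned above.

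Two comments on the scope are needed. First, for noninjective maps the printed definition of the strong unstable manifold in \cite{CW} differs by a quantifier from the property established in the proof given there. We use the latter, since with the former the theorem can fail (Remark \ref{rem:quantifier}). Second, \cite{CW} applies its theorems in a computer assisted study of the restricted three body problem. We prove the theorem on ODEs which that study uses, but do not revisit the computation.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:statement} states the theorems. The whole proof for maps is in Sections \ref{sec:cones} and \ref{sec:construction}. Section \ref{sec:flows} carries it over to ODEs, and Section \ref{sec:closing} lists two by-products. The appendix deals only with the quantifier.

\section{Preliminaries\label{sec:prelim}}

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm. The open ball of radius $r$ about zero in $\mathbb{R}^{k}$ is $B_{k}(0,r)$, its closure is $\overline{B}_{k}(0,r)$, and $B_{k}=B_{k}(0,1)$. For $p=(x,y)\in\mathbb{R}^{u}\times\mathbb{R}^{s}$ we put $\pi_{x}p=x$, $\pi_{y}p=y$ and
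\[
|p|=\max\{\|x\|,\|y\|\},
\]
so that $|p|\leq\|p\|\leq\sqrt{2}\,|p|$.

\subsection{Inverse function theorem}

We need the following part of the inverse function theorem.

\begin{theorem}
\label{th:ift}\cite[Theorem 9.24]{Ru} Let $V\subset\mathbb{R}^{n}$ be open and let $\Phi:V\rightarrow\mathbb{R}^{n}$ be $C^{1}$. If $p\in V$ and $D\Phi(p)$ is invertible, then $\Phi(V)$ contains a neighborhood of $\Phi(p)$.
\end{theorem}

\section{Statement of main results\label{sec:statement}}

We work in the box $N=\overline{B}_{u}\times\overline{B}_{s}=\{|p|\leq1\}$, with a $C^{1}$ map
\[
f:N\rightarrow\mathbb{R}^{u}\times\mathbb{R}^{s},\qquad f(0)=0.
\]
A \emph{trajectory in $N$} is a sequence of points $p_{k}\in N$, indexed by an interval of integers, such that $p_{k+1}=f(p_{k})$ whenever $k$ and $k+1$ belong to the interval.

\begin{definition}
\label{def:manifolds}For $\lambda>1$, the strong unstable manifold $W_{\lambda,N}^{u}$ is the set of points $p_{0}$ for which there are a trajectory $(p_{k})_{k\leq0}$ in $N$ and a constant $C>0$ with
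\[
\|p_{k}\|\leq C\lambda^{k}\qquad\text{for all }k\leq0.
\]
For $0<\lambda<1$, the strong stable manifold $W_{\lambda,N}^{s}$ is defined in the same way, with $k\geq0$ in place of $k\leq0$.
\end{definition}

Fix $\alpha_{h},\alpha_{v}\in(0,1)$ and set
\[
Q_{h}(x,y)=\alpha_{h}\|x\|^{2}-\|y\|^{2},\qquad Q_{v}(x,y)=\|x\|^{2}-\alpha_{v}\|y\|^{2},
\]
\[
\rho=\sqrt{1-\alpha_{h}\alpha_{v}}.
\]

\begin{definition}
\label{def:cc}Given a quadratic form $Q$ and a number $m>0$, the map $f$ satisfies cone conditions for $(Q,m)$ in $N$ if
\[
Q(f(p)-f(q))>mQ(p-q)\qquad\text{for all distinct }p,q\in N.
\]
\end{definition}

\begin{theorem}
\label{th:unstable}Let $f$ satisfy cone conditions for $(Q_{h},m_{h})$ and $(Q_{v},m_{v})$ in $N$, where $0<m_{h}<m_{v}$ and $m_{v}>1$. For any $r\in(0,\rho)$ the set
\[
W_{\sqrt{m_{v}},N}^{u}\cap\left(\overline{B}_{u}(0,r)\times\overline{B}_{s}\right)
\]
is the graph $\{(x,w^{u}(x))\}$ of a function $w^{u}:\overline{B}_{u}(0,r)\rightarrow B_{s}$ with Lipschitz constant $\sqrt{\alpha_{h}}$.
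\end{theorem}

\begin{theorem}
\label{th:stable}Let $f$ satisfy cone conditions for $(Q_{h},m_{h})$ and $(Q_{v},m_{v})$ in $N$, where $0<m_{h}<m_{v}$ and $m_{h}<1$. For any $r\in(0,\rho)$ the set
\[
W_{\sqrt{m_{h}},N}^{s}\cap\left(\overline{B}_{u}\times\overline{B}_{s}(0,r)\right)
\]
is the graph $\{(w^{s}(y),y)\}$ of a function $w^{s}:\overline{B}_{s}(0,r)\rightarrow B_{u}$ with Lipschitz constant $\sqrt{\alpha_{v}}$.
\end{theorem}

Theorems 7 and 8 of \cite{CW} are the cases $r=\sqrt{1-\alpha_{v}}$ and $r=\sqrt{1-\alpha_{h}}$, respectively. Both of these radii are smaller than $\rho$.

\begin{remark}
\label{rem:quantifier}Definition \ref{def:manifolds} asks for the decay rate along \emph{some} backward trajectory of a point, and this is what the proof in \cite{CW} establishes. The wording of \cite[Definition 4]{CW} asks in addition for the rate along \emph{every} backward trajectory in $N$. In the setting of Theorem \ref{th:unstable} the two readings agree if $f$ is injective or if $m_{h}\leq1$ (Lemma \ref{lem:backward}). Otherwise the second reading can give the empty set, which makes the statement false (Example \ref{ex:empty}). The distinction plays no role for stable manifolds or for ODEs.
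\end{remark}

\section{Cones and finite trajectories\label{sec:cones}}

In this section $f$ satisfies cone conditions for $(Q_{h},m_{h})$ and $(Q_{v},m_{v})$ in $N$, with arbitrary $m_{h},m_{v}>0$, and $a<b$ are integers.

\begin{lemma}
\label{lem:estimate}Let $(p_{k})$ and $(q_{k})$, $a\leq k\leq b$, be trajectories in $N$, and let $d_{k}=p_{k}-q_{k}$. Then for $a\leq k\leq b$
\begin{equation}
Q_{v}(d_{k})\leq m_{v}^{k-b}\|\pi_{x}d_{b}\|^{2},\qquad-Q_{h}(d_{k})\leq m_{h}^{k-a}\|\pi_{y}d_{a}\|^{2},\label{eq:cones}
\end{equation}
and
\begin{equation}
\rho^{2}|d_{k}|^{2}\leq m_{v}^{k-b}\|\pi_{x}d_{b}\|^{2}+m_{h}^{k-a}\|\pi_{y}d_{a}\|^{2}.\label{eq:main}
\end{equation}
\end{lemma}

\begin{proof}
By the cone conditions, $m_{v}^{-k}Q_{v}(d_{k})$ and $m_{h}^{-k}Q_{h}(d_{k})$ are nondecreasing in $k$. Since $Q_{v}(d_{b})\leq\|\pi_{x}d_{b}\|^{2}$ and $Q_{h}(d_{a})\geq-\|\pi_{y}d_{a}\|^{2}$, this gives (\ref{eq:cones}). To obtain (\ref{eq:main}), insert (\ref{eq:cones}) into the identities
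\[
\rho^{2}\|\pi_{x}d_{k}\|^{2}=Q_{v}(d_{k})-\alpha_{v}Q_{h}(d_{k}),\qquad\rho^{2}\|\pi_{y}d_{k}\|^{2}=\alpha_{h}Q_{v}(d_{k})-Q_{h}(d_{k}),
\]
and use $0<\alpha_{h},\alpha_{v}<1$.
\end{proof}

Since $f(0)=0$, we may always take $q_{k}\equiv0$. Then (\ref{eq:main}) is a bound on $p_{k}$ itself.

\begin{lemma}
\label{lem:shooting}Let $z=(\xi,\eta)\in\mathbb{R}^{u}\times\mathbb{R}^{s}$ satisfy
\begin{equation}
m_{v}^{k-b}\|\xi\|^{2}+m_{h}^{k-a}\|\eta\|^{2}<\rho^{2}\qquad\text{for }a\leq k\leq b.\label{eq:data}
\end{equation}
Then there is a trajectory $(p_{k})_{a\leq k\leq b}$ in $N$ with $\pi_{x}p_{b}=\xi$ and $\pi_{y}p_{a}=\eta$.
\end{lemma}

\begin{proof}
Let $K$ be the set of initial points $p_{a}$ of all trajectories $(p_{k})_{a\leq k\leq b}$ in $N$. It is compact, because $N$ is compact and $f$ is continuous. Define
\[
\Phi:K\rightarrow\mathbb{R}^{u}\times\mathbb{R}^{s},\qquad\Phi(p)=\left(\pi_{x}f^{b-a}(p),\pi_{y}p\right).
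\]
The set $\Phi(K)$ is compact and contains zero, so there is a largest $\theta\in[0,1]$ with $\theta z\in\Phi(K)$. Write $\theta z=\Phi(p)$. We must show that $\theta=1$.

By (\ref{eq:main}) and (\ref{eq:data}), the trajectory starting at $p_{a}=p$ satisfies $|p_{k}|<1$ for $a\leq k\leq b$, that is, it lies in the interior of $N$. Hence $K$ contains a neighborhood of $p$ on which $\Phi$ is $C^{1}$.

By (\ref{eq:main}) with $k=a$, there is a $\kappa>0$ such that $\|\Phi(q)-\Phi(p)\|\geq\kappa\|q-p\|$ for all $q\in K$. Taking $q=p+t\zeta$ and letting $t\rightarrow0$, we get $\|D\Phi(p)\zeta\|\geq\kappa\|\zeta\|$ for every vector $\zeta$. Thus $D\Phi(p)$ is invertible, and by Theorem \ref{th:ift} the set $\Phi(K)$ contains a neighborhood of $\theta z$. As $\theta$ is maximal, $\theta=1$.
\end{proof}

\section{Construction of the manifolds\label{sec:construction}}

\subsection{Proof of Theorem \ref{th:unstable}}

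\begin{proof}
Write $W=W_{\sqrt{m_{v}},N}^{u}$ and let $\|\xi\|\leq r$. Since $m_{v}>1$, condition (\ref{eq:data}) holds with $a=-n$, $b=0$ and $\eta=0$, for every $n\geq1$. Lemma \ref{lem:shooting} gives a trajectory $(p_{k})_{-n\leq k\leq0}$ in $N$ with these data, and by (\ref{eq:main}) it satisfies
\[
\pi_{x}p_{0}=\xi,\qquad|p_{k}|^{2}\leq m_{v}^{k}.
\]
Let $n\rightarrow\infty$. As $N$ is compact, a diagonal subsequence of these trajectories converges at every index $k\leq0$. The limit is a trajectory in $N$ with the same two properties. So $W$ contains a point whose $x$ coordinate is $\xi$.

Now take any $p_{0},q_{0}\in W$, with trajectories as in Definition \ref{def:manifolds} and a common constant $C$. By (\ref{eq:cones}),
\[
-Q_{h}(p_{0}-q_{0})\leq m_{h}^{n}\|p_{-n}-q_{-n}\|^{2}\leq4C^{2}(m_{h}/m_{v})^{n}\rightarrow0.
\]
Hence $\|\pi_{y}(p_{0}-q_{0})\|\leq\sqrt{\alpha_{h}}\,\|\pi_{x}(p_{0}-q_{0})\|$. This shows that the point $(\xi,w^{u}(\xi))$ of $W$ over $\xi$ is unique, and that $w^{u}$ has Lipschitz constant $\sqrt{\alpha_{h}}$. Since $0\in W$, it also gives $\|w^{u}(\xi)\|\leq\sqrt{\alpha_{h}}\,r<1$.
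\end{proof}

\subsection{Proof of Theorem \ref{th:stable}}

\begin{proof}
We exchange the two ends of the trajectory. Write $W=W_{\sqrt{m_{h}},N}^{s}$ and let $\|\eta\|\leq r$. Since $m_{h}<1$, condition (\ref{eq:data}) holds with $a=0$, $b=n$ and $\xi=0$. Lemma \ref{lem:shooting} and (\ref{eq:main}) give trajectories $(p_{k})_{0\leq k\leq n}$ in $N$ with
\[
\pi_{y}p_{0}=\eta,\qquad|p_{k}|^{2}\leq m_{h}^{k}.
\]
Passing to the limit as before, we find a point of $W$ whose $y$ coordinate is $\eta$. For any $p_{0},q_{0}\in W$, by (\ref{eq:cones}),
\[
Q_{v}(p_{0}-q_{0})\leq m_{v}^{-n}\|p_{n}-q_{n}\|^{2}\leq4C^{2}(m_{h}/m_{v})^{n}\rightarrow0.
\]
Hence $\|\pi_{x}(p_{0}-q_{0})\|\leq\sqrt{\alpha_{v}}\,\|\pi_{y}(p_{0}-q_{0})\|$. This gives uniqueness, the Lipschitz constant, and $\|w^{s}(\eta)\|\leq\sqrt{\alpha_{v}}\,r<1$.
\end{proof}

\section{Manifolds of ODEs\label{sec:flows}}

Let $F$ be a $C^{1}$ vector field on a neighborhood of $N$, with $F(0)=0$ and local flow $\phi_{t}$. A trajectory in $N$ now means a solution $t\mapsto p_{t}\in N$ of $p^{\prime}=F(p)$ on a real interval. The sets $W_{c,N}^{u}$ for $c>0$ and $W_{c,N}^{s}$ for $c<0$ are given by Definition \ref{def:manifolds}, with the bound $\|p_{t}\|\leq Ce^{ct}$ for $t\leq0$ and for $t\geq0$, respectively.

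Let $Q(x,y)=\alpha\|x\|^{2}-\beta\|y\|^{2}$ with $\alpha,\beta>0$, and let $c\in\mathbb{R}$. We say that $F$ satisfies \emph{block conditions} for $(Q,c)$ if at every $p\in N$ the blocks of
\[
DF(p)=\begin{pmatrix}A&\varepsilon_{1}\\ \varepsilon_{2}&B\end{pmatrix}
\]
satisfy, for all $x\in\mathbb{R}^{u}$ and $y\in\mathbb{R}^{s}$,
\begin{align*}
x^{T}Ax&\geq\left(c+\tfrac{1}{2}\|\varepsilon_{1}\|+\tfrac{\beta}{2\alpha}\|\varepsilon_{2}\|\right)\|x\|^{2},\\
y^{T}By&\leq\left(c-\tfrac{1}{2}\|\varepsilon_{2}\|-\tfrac{\alpha}{2\beta}\|\varepsilon_{1}\|\right)\|y\|^{2}.
\end{align*}
In \cite[Section 6]{CW} these inequalities are assumed for $(Q_{h},c_{h})$ and $(Q_{v},c_{v})$, in strict form and for all matrices in an interval enclosure of $DF(N)$. The next statement therefore contains both theorems of that section.

\begin{theorem}
\label{th:odes}Let $F$ satisfy block conditions for $(Q_{h},c_{h})$ and $(Q_{v},c_{v})$, where $c_{h}<c_{v}$. If $c_{v}>0$, then the conclusion of Theorem \ref{th:unstable} holds for $W_{c_{v},N}^{u}$. If $c_{h}<0$, then the conclusion of Theorem \ref{th:stable} holds for $W_{c_{h},N}^{s}$.
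\end{theorem}

\begin{proof}
Let $(Q,c)$ be either pair and let $\mathcal{Q}=\mathrm{diag}(\alpha\,\mathrm{Id},-\beta\,\mathrm{Id})$ be the matrix of $Q$. For $p\in N$ and $d=(x,y)$, the inequality $2\|x\|\|y\|\leq\|x\|^{2}+\|y\|^{2}$ and the block conditions give
\begin{align*}
d^{T}\mathcal{Q}\,DF(p)\,d&\geq\alpha x^{T}Ax-\beta y^{T}By-\tfrac{1}{2}\left(\alpha\|\varepsilon_{1}\|+\beta\|\varepsilon_{2}\|\right)\left(\|x\|^{2}+\|y\|^{2}\right)\\
&\geq cQ(d).
\end{align*}
Since $N$ is convex, the difference $d_{t}=p_{t}-q_{t}$ of two trajectories in $N$ satisfies
\[
\frac{d}{dt}Q(d_{t})=2\int_{0}^{1}d_{t}^{T}\mathcal{Q}\,DF(q_{t}+\sigma d_{t})\,d_{t}\;d\sigma\geq2cQ(d_{t}).
\]
Put $m_{h}=e^{2c_{h}}$ and $m_{v}=e^{2c_{v}}$. Then $m_{h}^{-t}Q_{h}(d_{t})$ and $m_{v}^{-t}Q_{v}(d_{t})$ are nondecreasing. This is the only property of trajectories used in Lemma \ref{lem:estimate}, which therefore holds for real $k\in[a,b]$.

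Lemma \ref{lem:shooting} also holds for real $k$, with the same proof and with the $C^{1}$ map $\phi_{b-a}$ in place of $f^{b-a}$. Indeed, by continuous dependence on initial conditions $K$ is compact, and a point whose trajectory on $[a,b]$ lies in the interior of $N$ is an interior point of $K$.

Section \ref{sec:construction} now applies, because $\sqrt{m_{v}}^{\,t}=e^{c_{v}t}$ and $\sqrt{m_{h}}^{\,t}=e^{c_{h}t}$. To pass to the limit, choose a subsequence along which the points $p_{0}$ converge. By continuous dependence, the solution through the limit point stays in $N$ on the whole half-line and obeys the same bound.
\end{proof}

Unlike \cite{CW}, we have not assumed that $DF$ is Lipschitz, and we have not had to compare the manifolds of different time shift maps.

\section{Closing remarks\label{sec:closing}}

The proof gives slightly more than was stated. Sections \ref{sec:cones} and \ref{sec:construction} use the cone conditions only with $\geq$ in place of $>$. They also provide an error bound. Applying (\ref{eq:main}) at $k=0$ to the trajectory of length $n$ and to the limit trajectory, we see in both theorems that their points at time zero differ by at most $\rho^{-1}(m_{h}/m_{v})^{n/2}$ in the norm $|\cdot|$. In particular the whole sequence converges, and solving one finite boundary value problem encloses a point of the manifold with any required accuracy.

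\section{Appendix}

We justify Remark \ref{rem:quantifier}. Nothing below is used in the proofs above.

\subsection{Uniqueness of backward trajectories}

\begin{lemma}
\label{lem:backward}In the setting of Theorem \ref{th:unstable}, suppose that $f$ is injective or that $m_{h}\leq1$. Then a trajectory $(p_{k})_{k\leq0}$ in $N$ is determined by $p_{0}$.
\end{lemma}

\begin{proof}
The injective case is clear. Let $m_{h}\leq1$ and let $d_{k}$ be the difference of two such trajectories, with $d_{0}=0$. By (\ref{eq:main}) with $b=0$,
\[
\rho^{2}|d_{k}|^{2}\leq m_{h}^{k-a}\|d_{a}\|^{2}\qquad\text{for }a<k\leq0.
\]
It suffices to show that the right-hand side tends to zero as $a\rightarrow-\infty$. For $m_{h}<1$ this holds because $N$ is bounded.

Let $m_{h}=1$. Along any trajectory $(p_{k})_{k\leq0}$ in $N$ the sequence $Q_{h}(p_{k})$ is monotone and bounded, so it converges as $k\rightarrow-\infty$. Every accumulation point $p$ of the trajectory thus satisfies $Q_{h}(f(p))=Q_{h}(p)$. The strict inequality in Definition \ref{def:cc}, with $q=0$, forces $p=0$. Hence both trajectories tend to zero, and so does $d_{a}$.
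\end{proof}

\subsection{An example with many backward trajectories}

\begin{example}
\label{ex:empty}Let $u=s=1$ and $f(x,y)=(10x,4y^{3}-3y)$. The second component has Lipschitz constant $9$ on $[-1,1]$. So for $Q(x,y)=\alpha x^{2}-\beta y^{2}$ with $\alpha,\beta>0$, and for $p,q\in N$ with $p-q=(x,y)$,
\[
Q(f(p)-f(q))-mQ(p-q)\geq\alpha(100-m)x^{2}+\beta(m-81)y^{2}.
\]
The assumptions of Theorem \ref{th:unstable} therefore hold with $m_{h}=82$ and $m_{v}=99$, and the manifold is $[-1,1]\times\{0\}$. On the other hand, by the triple angle formula every point $(x,\cos\vartheta)$ of $N$ has the backward trajectory
\[
p_{k}=\left(10^{k}x,\cos(3^{k}\vartheta)\right),\qquad k\leq0,
\]
which lies in $N$ and tends to $(0,1)$. Thus no point has all of its backward trajectories converging to zero.
\end{example}

\end{document}
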